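# A short proof of the symmetry type theorem for universal Cayley extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham, Mochán and Montero determined the symmetry type graph of a universal Cayley extension of a maniplex, and characterized when two such extensions are isomorphic. We prove both results with one short argument. The voltage group acts on a set of embeddings of the facet, and this action gives the required isomorphism in closed form. The proof needs no normal form and no induction on word length, and it assumes neither finiteness nor polytopality.

## 1. Definitions

An *$n$-premaniplex* is a set $X$ of *flags* with permutations $r_0,\dots,r_{n-1}$, written on the left, such that $r_i^2=1$ and $r_ir_j=r_jr_i$ for $|i-j|\ge2$. It is viewed as a graph in which an edge or semi-edge of colour $i$ joins $x$ to $r_ix$. It is a *maniplex* [3] if it is connected and the $r_i$ and $r_ir_j$ ($i\neq j$) have no fixed points. Its *facets* are the orbits of $\langle r_0,\dots,r_{n-2}\rangle$.

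*Homomorphisms* are maps that commute with every $r_i$. They are written on the right. The set on which two homomorphisms agree is invariant under every $r_i$, which gives:

> **Rigidity.** Two homomorphisms from a connected premaniplex that agree at one flag are equal.

If every $r_i$ permutes the orbits of a group $H$ acting on $X$, these orbits form a premaniplex $X/H$. This applies to the automorphism group $\Gamma(X)$, and $T(X)=X/\Gamma(X)$ is the *symmetry type graph* of $X$.

Fix an $n$-maniplex $K$, finite or infinite, and write $[x]$ for the facet containing the flag $x$. A *pairing* is a permutation $s$ of $K$ with $s^2=1$ that commutes with $r_0,\dots,r_{n-2}$. Thus $s[x]=[sx]$, and setting $r_n=s$ turns $K$ into an $(n+1)$-premaniplex $K_s$.

Let $G$ be a group generated by elements $\alpha_F$, one for each facet $F$ of $K$, with $\alpha_{sF}\alpha_F=1$. The corresponding *Cayley extension with pairing $s$* is the set $K\times G$ with
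$$
r_i(x,g)=(r_ix,g)\quad(i<n),\qquad r_n(x,g)=(sx,\alpha_{[x]}g).
$$
It is a connected $(n+1)$-premaniplex whose facets are the sets $K\times\{g\}$. The *translations* $(x,g)\mapsto(x,gh)$ are automorphisms. The *universal Cayley extension* $U_s$ is the one given by
$$
G_s=\langle\,\alpha_F\mid\alpha_{sF}\alpha_F=1\text{ for every facet }F\,\rangle .
$$

For pairings $s$ and $t$, a set $S\subseteq\Gamma(K)$ is *$(s,t)$-friendly* if
$$
t(x\sigma)\in(sx)S\qquad\text{for all }x\in K,\ \sigma\in S.
$$
When $s=t$ we say *$s$-friendly*.

Given Cayley extensions $M$ and $M'$ of $K$, we say that $\tau\in\Gamma(K)$ *extends* to an isomorphism $\varphi:M\to M'$ if $(x,1)\varphi=(x\tau,1)$ for all $x$. Let $E(M,M')$ be the set of all $\tau$ that extend to such an isomorphism.

Cayley extensions and friendly sets were introduced in [1]. There, our $s$, $K_s$ and $U_s$ are written $r_n$, $\mathcal K_{r_n}$ and $\mathcal U(\mathcal K,r_n)$.

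## 2. The theorem, previous work, and what is new

**Theorem 1.** *Let $s$ and $t$ be pairings of $K$.*

**(a)** *$E(U_s,U_t)$ is the greatest $(s,t)$-friendly set.*

**(b)** *The greatest $s$-friendly set $\heartsuit_s$ is a subgroup of $\Gamma(K)$, and*
$$T(U_s)\cong K_s/\heartsuit_s.$$

**(c)** *Every Cayley extension $M$ with pairing $s$ has $T(M)\cong K_s/H$ for some $s$-friendly subgroup $H\le\heartsuit_s$.*

**Previous work.** Part (b) is the main theorem of Cunningham, Mochán and Montero [1, Theorem 5.19], and (c) is their Theorem 5.18. Part (a) is a form of their isomorphism criterion, whose full statement is recovered in Section 4.

The only earlier proof I know is the one in [1]. It first develops closure properties of friendly sets to construct the group $\heartsuit_s$. It then uses uniqueness of reduced words in $G_s$ to extend a friendly automorphism over words of increasing length. Five conditions are maintained in this induction, and the automorphism is obtained as a limit. A second induction of the same kind proves the isomorphism criterion.

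**What is new.** The contribution is the proof. Lemma 3 replaces both inductions by a group action, for which only the relation $\alpha_{sF}\alpha_F=1$ has to be checked. The existence of $\heartsuit_s$ and its group structure become consequences instead of prerequisites. Since reduced words play no role, the argument also works when further relations are imposed. Section 5 uses this to prove a finite version of (b) that is not stated in [1].

**Credit for ideas.** Lemma 2 is in substance [1, Propositions 5.8 and 5.16, Corollary 5.9]. Two observations in the proof of Lemma 3 have counterparts in [1]: the dependence on the facet alone in Step 1, and the friendliness of $S^{-1}$ in Step 3. Continuing charts across faces is modelled on the developing map of a geometric structure [2]. No result of [1] or [2] is used below.

## 3. The proof

**Lemma 2.** *Let $M$ and $M'$ be Cayley extensions with pairings $s$ and $t$. Then $E=E(M,M')$ is $(s,t)$-friendly. If $M=M'$, then $E$ is a group and $T(M)\cong K_s/E$.*

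*Proof.* We claim that
$$
\text{some isomorphism }M\to M'\text{ sends }(x,g)\text{ to }(y,h)\iff y\in xE. \tag{1}
$$
Composing with translations, we may assume $g=h=1$. An isomorphism sending $(x,1)$ to $(y,1)$ maps the facet $K\times\{1\}$ onto the facet $K\times\{1\}$. It therefore extends some $\tau\in\Gamma(K)$ with $x\tau=y$. The converse is the definition of $E$.

An extension of $\tau\in E$ sends $r_n(x,1)$ to $r_n(x\tau,1)$. These flags have first coordinates $sx$ and $t(x\tau)$, so (1) gives $t(x\tau)\in(sx)E$. Thus $E$ is friendly.

If $M=M'=K\times G$, then $E$ is a group because extensions can be composed and inverted. By (1), the orbits of $\Gamma(M)$ are the sets $xE\times G$. Each $r_i$ permutes these sets and acts on first coordinates as it does in $K_s$. Hence $K_s/E$ is defined and is isomorphic to $T(M)$. ∎

**Lemma 3.** *Every $(s,t)$-friendly set $S$ is contained in $E(U_s,U_t)$.*

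*Proof.* A *chart* is a map $f:K\to U_t$ of the form $xf=(x\sigma,h)$, with fixed $\sigma\in S$ and $h\in G_t$. Charts commute with $r_0,\dots,r_{n-1}$. By rigidity, two charts that agree at one flag are equal.

*Step 1: $G_s$ acts on the charts.* Take a chart $f$ as above and a flag $x$. The first coordinate of $r_n(xf)$ is $t(x\sigma)$, which lies in $(sx)S$. So there is a chart $f'$, necessarily unique, with
$$
(sx)f'=r_n(xf). \tag{2}
$$
For $i\le n-2$, applying $r_i$ to (2) gives the same equation with $r_ix$ in place of $x$. Hence $f'$ depends only on $f$ and the facet $F=[x]$. Write $f'=a_F(f)$.

Applying $r_n$ to (2) gives $xf=r_n((sx)f')$, which says that $a_{sF}(f')=f$. Thus $a_{sF}a_F=\mathrm{id}$ for every $F$. The $a_F$ are therefore permutations satisfying the defining relations of $G_s$. So $G_s$ acts on the charts from the left, with $\alpha_F\cdot f=a_F(f)$.

*Step 2: every chart extends to a homomorphism.* For a chart $f$, define $\varphi_f:U_s\to U_t$ by
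$$
\boxed{(x,g)\varphi_f=x\,(g\cdot f).}
$$
This map commutes with $r_0,\dots,r_{n-1}$ because every chart does. It commutes with $r_n$ by (2), applied to the chart $g\cdot f$:
$$
(r_n(x,g))\varphi_f=(sx)\bigl(\alpha_{[x]}\cdot(g\cdot f)\bigr)=r_n\bigl(x\,(g\cdot f)\bigr)=r_n\bigl((x,g)\varphi_f\bigr).
$$

*Step 3: the inverse.* Let $\tau\in S$. Step 2, applied to the chart $x\mapsto(x\tau,1)$, gives a homomorphism $\varphi:U_s\to U_t$ with $(x,1)\varphi=(x\tau,1)$.

Putting $y=x\sigma$ turns an equation $t(x\sigma)=(sx)\sigma'$ into $s(y\sigma^{-1})=(ty)(\sigma')^{-1}$. So $S^{-1}$ is $(t,s)$-friendly, and Steps 1 and 2 also give a homomorphism $\psi:U_t\to U_s$ with $(y,1)\psi=(y\tau^{-1},1)$. Both $\varphi\psi$ and $\psi\varphi$ fix a flag, so both are identities by rigidity. Hence $\tau\in E(U_s,U_t)$. ∎

*Proof of Theorem 1.* The set $E(U_s,U_t)$ is friendly by Lemma 2, and it contains every $(s,t)$-friendly set by Lemma 3. This is (a). In particular, $\heartsuit_s$ exists and equals $E(U_s,U_s)$. Parts (b) and (c) are now Lemma 2, applied to $U_s$ and to $M$. ∎

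## 4. The isomorphism theorems

The proof of the main theorem is complete. We now deduce the companion theorems of [1].

For $\tau\in\Gamma(K)$, put $s^\tau x=(s(x\tau^{-1}))\tau$ and $\heartsuit_s^\tau=\tau^{-1}\heartsuit_s\tau$. Then $\tau$ is an isomorphism $K_s\to K_{s^\tau}$ that carries $\heartsuit_s$-orbits to $\heartsuit_s^\tau$-orbits. So $K_{s^\tau}/\heartsuit_s^\tau$ is defined.

**Corollary 4.** *For each $\tau\in\Gamma(K)$, the following are equivalent:*

- **(i)** *$\tau$ extends to an isomorphism $U_s\to U_t$;*
- **(ii)** *$\tau$ lies in an $(s,t)$-friendly set;*
- **(iii)** *$K_{s^\tau}/\heartsuit_s^\tau=K_t/\heartsuit_t$, meaning that the orbits and the adjacencies are the same.*

*Moreover, $U_s\cong U_t$ if and only if these conditions hold for some $\tau$.*

The case $\tau=1$ gives [1, Theorems 5.21 and 5.22], and the last sentence is [1, Theorem 5.24].

*Proof.* The equivalence of (i) and (ii) is Theorem 1(a), and the last sentence follows from (1).

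By rigidity, subgroups of $\Gamma(K)$ with the same orbits are equal. Also $s^\tau(x\tau)=(sx)\tau$. Comparing first the orbits and then the edges of colour $n$, we see that (iii) says exactly that
$$
\heartsuit_s\tau=\tau\heartsuit_t\qquad\text{and}\qquad t(x\tau)\in(sx)\tau\heartsuit_t\quad\text{for all }x. \tag{3}
$$

If (i) holds, composing with the extension of $\tau$ and with its inverse shows that $E(U_s,U_t)=\heartsuit_s\tau=\tau\heartsuit_t$. This set is friendly, so (3) holds.

Conversely, assume (3). Since $t$ permutes the $\heartsuit_t$-orbits, it maps all of $x\tau\heartsuit_t$ into $(sx)\tau\heartsuit_t$. So $\tau\heartsuit_t$ is $(s,t)$-friendly, and (ii) holds. ∎

**Corollary 5** ([1, Theorem 5.25]). *All universal Cayley extensions of $K$ are isomorphic if and only if every isomorphism between two distinct facets of $K$, and every involutory automorphism of a facet, is the restriction of an automorphism of $K$. In that case $\heartsuit_s=\Gamma(K)$ for every pairing $s$.*

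*Proof.* Write $A=\Gamma(K)$. If some $\sigma$ lies in an $(\mathrm{id},s)$-friendly set, then $s(x\sigma)\in xA$ for all $x$. Equivalently, $sy\in yA$ for all $y$. Conversely, if $sy\in yA$ for all $y$, then $A$ is both $(\mathrm{id},s)$-friendly and $s$-friendly.

By Corollary 4, it follows that $U_s\cong U_{\mathrm{id}}$ if and only if $sy\in yA$ for all $y$, and that $\heartsuit_s=A$ in this case. By rigidity applied to facets, the condition says that $s$ agrees on each facet with some element of $A$.

Finally, the restrictions of pairings to facets are exactly the identity maps and the maps in the statement. Indeed, given such a map $\theta:F\to F'$, let $s$ be $\theta$ on $F$, $\theta^{-1}$ on $F'$, and the identity elsewhere. ∎

## 5. Imposing further relations

Let $L$ be a set of words in $r_0,\dots,r_n$ that act trivially on $K_s$. Each $w\in L$ acts on $U_s$ by $w(x,g)=(x,c_{w,x}g)$ for certain $c_{w,x}\in G_s$. Let $U_s^L$ be the Cayley extension whose group is $G_s$ with all the relations $c_{w,x}=1$ added. The words of $L$ act trivially on $U_s^L$.

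**Proposition 6.** *If the words of $L$ act trivially on both $K_s$ and $K_t$, then $E(U_s^L,U_t^L)$ is the greatest $(s,t)$-friendly set. In particular, $T(U_s^L)\cong K_s/\heartsuit_s$.*

*Proof.* Follow the proof of Lemma 3 with charts into $U_t^L$. Steps 1 and 2 give a homomorphism $\varphi_f:U_s\to U_t^L$ for every chart $f$. For $w\in L$ and $x\in K$,
$$
x\,(c_{w,x}\cdot f)=(w(x,1))\varphi_f=w(xf)=xf.
$$
By rigidity, $c_{w,x}$ fixes every chart. The action on charts therefore respects the added relations, and $\varphi_f$ is well defined on $U_s^L$. Step 3 and Lemma 2 apply unchanged. ∎

**Corollary 7.** *If $K$ is finite, then for every pairing $s$ there is a finite maniplex that is a Cayley extension of $K$ with pairing $s$ and has symmetry type graph $K_s/\heartsuit_s$.*

*Proof.* Let $L$ consist of the words that act trivially on $K_s$ and contain $r_n$ an even number of times. The action of any word on $U_s^L$ is then determined by its action on the finite set $K_s$ and the parity of its number of letters $r_n$. Since $U_s^L$ is connected, it is finite.

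Each $c_{w,x}$ is a product of an even number of generators. So $\alpha_F\mapsto-1$ defines a homomorphism from the group of $U_s^L$ to $\{\pm1\}$, and no $\alpha_F$ is trivial. Hence $r_n$ always changes the second coordinate, and $U_s^L$ is a maniplex. Proposition 6 gives its symmetry type graph. ∎
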